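\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{notat}{Notation}[section]
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{fact}{Fact}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cf}{cf}

\title[Weak pseudoradiality without square]{On the weak pseudoradiality of CSC spaces without square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sequentially compact, weakly pseudoradial, finally property K, elementary submodel, net}
\subjclass{03E35, 54A20, 54A35, 54D30}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barriga-Acosta and Dow that compact sequentially compact spaces are weakly pseudoradial after forcing with a finally property K poset over a model of GCH+$\square$. A single net replaces the Davies-trees of the original argument, and the hypothesis $\square$ is no longer needed.
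\end{abstract}
\maketitle

\section{Introduction}

All spaces are Hausdorff. A {\it CSC space} is a compact space in which each $\omega$-sequence has a convergent subsequence. Call a set {\it radially closed} if it contains the limit of every convergent well-ordered sequence of its points, and write $A^{(r)}$ for the smallest radially closed superset of $A$. A space is {\it pseudoradial} when $A^{(r)}=\overline A$ for all subsets $A$, and {\it weakly pseudoradial} when this holds for all countable $A$.

\medskip
Whether CSC spaces are pseudoradial depends on the set theory. Juh\'asz and Szentmikl\'ossy \cite{JS} showed that (i) they are if $\mathfrak c\leq\aleph_2$, extending a CH theorem of \v Sapirovski\u{\i}, and that (ii) a counterexample is consistent with $\mathfrak c=\aleph_3$. By work of Dow, Juh\'asz, Soukup and Szentmikl\'ossy \cite{DJSS}, (iii) no counterexample exists in a Cohen extension of a model of CH. Barriga-Acosta and Dow \cite{BD} obtained weak pseudoradiality in a much wider range of forcing extensions.

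\medskip
A poset has {\it property K} if among any uncountably many conditions there are uncountably many that are pairwise compatible. We call $\mathbb Q\subseteq\mathbb P$ a {\it complete} subposet if its maximal antichains are maximal antichains of $\mathbb P$. If each such $\mathbb Q$ forces that the factor poset $\mathbb P/\mathbb Q$ has property K, then $\mathbb P$ has {\it finally property K}. The following is Main Theorem 1.2 of \cite{BD} with the assumption $\square$ removed.

\begin{maintheorem}\label{Main}
Let $V\models\textup{GCH}$, let $\mathbb P\in V$ have finally property K, and let $G$ be $\mathbb P$-generic over $V$. Then all CSC spaces in $V[G]$ are weakly pseudoradial.
\end{maintheorem}

The proof in \cite{BD}, written out for 0-dimensional spaces, uses $\square$ to arrange elementary submodels in a Davies-tree \cite{SS}. Points are attached to the models by recursion on the tree, as limits of points attached earlier. One must then show at each node that the limit exists, and this requires an auxiliary induction hypothesis and several cases according to cofinality \cite[Lemmas 3.3 and 3.4]{BD}.

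We define all the points before any induction takes place. We fix one net converging to the point we wish to reach, and show that its restriction to {\it every} countably closed model $M$ has a limit $x_M$. The reason is that a failure of convergence would reflect to a model of size $\aleph_1$. An induction on $|M|$ then puts $x_M$ in the radial closure. Since the limits already exist, the smaller models used in this induction need not cohere with each other. This is why the tree and $\square$ disappear.

\medskip
Several ideas are borrowed. Attaching points to models by means of convergent pseudointersections, and passing countable cofinality by sequential compactness, come from \cite{BD}. The use of property K in Lemma~\ref{l:converge} is the argument of Dow and Hart \cite[Lemma 2.5 and Proposition 2.7]{DH}, which also appears in \cite[Lemma 3.1]{BD}; we give it in full. Reducing directed limits to well-ordered ones by induction on cardinality is familiar from Iwamura's lemma (see \cite{Mar}). Only textbook facts are used without proof.

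\medskip
In view of (iii) and Remark~\ref{r:hyp}, we ask the following.

\begin{question}
Can GCH be weakened to CH in Main Theorem~\ref{Main}?
\end{question}

\section{Preliminaries}

\subsection{Topology}\label{SubTop}
In a compact space every point has a base of closed neighborhoods, and a net with only one cluster point converges to it. So if a net in a compact space does not converge, there are two disjoint open sets each of which it visits on a cofinal set of indices.

Our well-ordered sequences may have repetitions or singular length. This does not affect radial closure, since a convergent sequence that omits its limit has an injective cofinal subsequence of regular length.

\subsection{Forcing and Elementary Submodels}
Let $\mathbb P$ have finally property K and let $G$ be $\mathbb P$-generic over $V$. Taking $\mathbb Q=\{1\}$ shows that $\mathbb P$ is $ccc$. Let $I\in V$ be the set of nice $\mathbb P$-names for subsets of $\omega$. Each such name is countable, and each subset of $\omega$ in $V[G]$ has one. We recall two standard facts from \cite[Chapter VII]{Kunen}.

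\begin{fact}\label{f:cover}
If $A,B\in V$ and $f\colon A\to B$ is in $V[G]$, then there is a function $F\colon A\to[B]^{\leq\omega}$ in $V$ with $f(a)\in F(a)$ for all $a\in A$.
\end{fact}

\begin{fact}\label{f:factor}
If $\mathbb Q\in V$ is a complete subposet of $\mathbb P$, then $G\cap\mathbb Q$ is $\mathbb Q$-generic, and $V[G]$ is a generic extension of $V[G\cap\mathbb Q]$ by $\mathbb P/\mathbb Q$.
\end{fact}

Elementary submodels are always taken in $V$. Let $\theta$ be a large regular cardinal and let $\mathbb P\in M\prec H(\theta)$, where $M$ is {\it countably closed}, that is, $M^\omega\subseteq M$. A countable set in $V$ is then an element of $M$ exactly when it is a subset of $M$.

\begin{fact}\label{f:complete}
$\mathbb P\cap M$ is a complete subposet of $\mathbb P$, and its nice names for subsets of $\omega$ are exactly the members of $I\cap M$.
\end{fact}

Indeed, by elementarity an antichain of $\mathbb P\cap M$ is an antichain of $\mathbb P$. So it is countable and belongs to $M$. If it is maximal in $\mathbb P\cap M$, elementarity makes it maximal in $\mathbb P$. The second assertion holds because nice names are countable.

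\begin{fact}\label{f:hull}
In $V$, let $A\subseteq M$ be infinite and let $F$ be a partial function from $M$ to $[M]^{\leq\omega}$. There is a countably closed $N\prec M$ such that $A\subseteq N$, $|N|\leq|A|^{\aleph_0}$, and $F(s)\subseteq N$ for all $s\in N\cap\operatorname{dom}F$.
\end{fact}

To obtain $N$, close $A$ in $\omega_1$ steps under Skolem functions for $M$, under $F$, and under the formation of $\omega$-sequences.

\section{The main result}

Let $V$, $\mathbb P$ and $G$ be as in Main Theorem~\ref{Main}. In $V[G]$, fix a CSC space $X$, a set $D=\{d_n:n\in\omega\}\subseteq X$ and a point $x\in\overline D\setminus D$. Our task is to show that $x\in D^{(r)}$. Choose a free ultrafilter $u$ on $\omega$ that contains $\{n:d_n\in O\}$ for every neighborhood $O$ of $x$.

Let $S$ be the set $[I]^{\leq\omega}$ as computed in $V$, directed by inclusion. A countable subfamily of $u$ has an infinite pseudointersection, and $X$ is sequentially compact. So in $V[G]$ we can choose, for each $s\in S$, an infinite set $a_s\subseteq\omega$ such that
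\begin{enumerate}
\item[(a)] $a_s\subseteq^*\val_G(\dot c)$ whenever $\dot c\in s$ and $\val_G(\dot c)\in u$;
\item[(b)] $\langle d_n:n\in a_s\rangle$ converges to a point $y_s$, which thus lies in $D^{(r)}$.
\end{enumerate}
From a name for the function $s\mapsto a_s$ we get, in $V$, a family $\langle\dot a_s:s\in S\rangle$ of members of $I$ with $\val_G(\dot a_s)=a_s$. Take $\theta$ large enough that this family and $\mathbb P$ belong to $H(\theta)$.

\begin{notat}
A {\it suitable} model is a countably closed $M\prec H(\theta)$ having $\mathbb P$ and $\langle\dot a_s:s\in S\rangle$ as elements. For such $M$ put
\[
S_M=S\cap M=\bigl([I\cap M]^{\leq\omega}\bigr)^V.
\]
\end{notat}

\begin{lemma}\label{l:converge}
For every suitable $M$, the net $\langle y_s:s\in S_M\rangle$ converges to a point $x_M\in X$.
\end{lemma}

\begin{proof}
Otherwise the net visits each of two disjoint open sets $O$ and $O'$ cofinally often. By (b), the set $b=\{n:d_n\in O\}$ then satisfies
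\begin{quote}
$(*)_M$\quad every $s\in S_M$ has supersets $t,t'\in S_M$ such that $a_t\subseteq^*b$ and $a_{t'}\subseteq^*\omega\setminus b$.
\end{quote}
By Fact~\ref{f:cover}, some $F\in V$ assigns to each $s\in S_M$ a countable set $F(s)\subseteq S_M$ in which such $t$ and $t'$ can be found. Fact~\ref{f:hull} and CH give a suitable $N\subseteq M$ of size $\aleph_1$ that is closed under $F$. Then $b$ satisfies $(*)_N$. In $V$, enumerate $I\cap N$ as $\{\dot c_\xi:\xi<\omega_1\}$.

\smallskip
Let $W=V[G\cap N]$. By Facts~\ref{f:factor} and~\ref{f:complete}, $V[G]$ is an extension of $W$ by a poset with property K. The family $\langle a_t:t\in S_N\rangle$ belongs to $W$, since $\dot a_t\in I\cap N$ for all $t\in S_N$. So in that poset there are a condition $p$ and a name $\dot b$ such that $p$ forces $(*)_N$ for $\dot b$.

Work in $W$. For each $\alpha<\omega_1$ choose $p_\alpha\leq p$, supersets $t_\alpha,t'_\alpha\in S_N$ of $\{\dot c_\xi:\xi<\alpha\}$, and cofinite subsets $e_\alpha$ of $a_{t_\alpha}$ and $e'_\alpha$ of $a_{t'_\alpha}$, such that
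\[
p_\alpha\Vdash\ e_\alpha\subseteq\dot b\ \text{ and }\ e'_\alpha\cap\dot b=\emptyset.
\]
Take an uncountable $\Lambda\subseteq\omega_1$ on which the $p_\alpha$ are pairwise compatible. Then $e_\alpha\cap e'_\beta=\emptyset$ for all $\alpha,\beta\in\Lambda$. Hence the set $c=\bigcup_{\alpha\in\Lambda}e_\alpha$ contains $e_\alpha$ and misses $e'_\alpha$ for every $\alpha\in\Lambda$.

Return to $V[G]$. One of $c$ and $\omega\setminus c$ is in $u$. That set lies in $W$, so by Fact~\ref{f:complete} it equals $\val_G(\dot c_\xi)$ for some $\xi$. If $\alpha\in\Lambda$ is above $\xi$, then by (a) it almost contains both of the infinite sets $e_\alpha$ and $e'_\alpha$. But it is disjoint from one of them, a contradiction.
\end{proof}

\begin{lemma}\label{l:radial}
For every suitable $M$, the point $x_M$ belongs to $D^{(r)}$.
\end{lemma}

\begin{proof}
We use induction on $\kappa=|M|$. In $V$, enumerate $S_M$ as $\{s_\alpha:\alpha<\kappa\}$, with repetitions allowed. Consider the closed sets
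\[
K_\alpha=\overline{\{y_t: s_\alpha\subseteq t\in S_M\}}.
\]
By Lemma~\ref{l:converge}, each closed neighborhood of $x_M$ contains some $K_\alpha$. It therefore suffices to find, for each $\beta<\kappa$, a point
\[
z_\beta\in D^{(r)}\cap\bigcap_{\alpha<\beta}K_\alpha,
\]
for then $\langle z_\beta:\beta<\kappa\rangle$ converges to $x_M$. If $\beta$ is countable, then $t=\bigcup_{\alpha<\beta}s_\alpha$ is in $S_M$, and we take $z_\beta=y_t$.

Let $\beta$ be uncountable. In $V$, write $\beta$ as the union of infinite sets $B_0\subseteq B_1\subseteq\cdots$ with $|B_n|^{\aleph_0}\leq|\beta|$. This is possible by GCH: take $B_n=\beta$ if $\cf|\beta|>\omega$, and sets of size less than $|\beta|$ otherwise. By Fact~\ref{f:hull} there are suitable $N_n\subseteq M$ with $\{s_\alpha:\alpha\in B_n\}\subseteq N_n$ and $|N_n|\leq|\beta|<\kappa$.

The induction hypothesis gives $x_{N_n}\in D^{(r)}$. Also $x_{N_n}\in K_\alpha$ for each $\alpha\in B_n$, because the tail $\{y_t:s_\alpha\subseteq t\in S_{N_n}\}$ lies in $K_\alpha$. Thus each $K_\alpha$ with $\alpha<\beta$ contains $x_{N_n}$ for all large $n$. So the limit of any convergent subsequence of $\langle x_{N_n}:n\in\omega\rangle$ serves as $z_\beta$.
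\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main}]
The model $M=H(\theta)^V$ is suitable, and $S_M=S$. Given a closed neighborhood $C$ of $x$, pick $\dot c\in I$ whose value is $\{n:d_n\in C\}$. This set is in $u$, so (a) and (b) give $y_s\in C$ whenever $\dot c\in s$. Hence the net $\langle y_s:s\in S\rangle$ converges to $x$. Therefore $x=x_M$, and $x\in D^{(r)}$ by Lemma~\ref{l:radial}.
\end{proof}

\begin{remark}\label{r:hyp}
We only factored $\mathbb P$ by subposets of size at most $\aleph_1$. It is thus enough that $\mathbb P$ be $\omega_1$-finally property K in the sense of \cite[Definition 2.1]{DH}. Of GCH we used only the consequence that $\mu^{\aleph_0}\leq\mu^+$ for all infinite $\mu$.
\end{remark}

\end{document}
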